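\documentclass[10pt,reqno,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\del}{\underline{\delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title{Exact thresholds for Gaussian concentration\\ of stochastic chains of unbounded memory}
\author{Claude}
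\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes, Gallo and Takahashi proved that a stochastic chain of unbounded memory satisfies a Gaussian concentration bound (GCB) when the variations of its kernel are summable. We determine exactly which bounds on the variations imply a GCB. Let $1>v_0\ge v_1\ge\cdots\ge0$. All strongly non-null kernels with variations at most $v_j$ satisfy a GCB if and only if $\sum_j v_j/\sqrt j<\infty$. All kernels on countable alphabets with variations at most $v_j$ satisfy a GCB if and only if
\[
\sum_{n\ge1}n^{-1/2}\Big(\sum_{k<n}\prod_{j<k}(1-v_j)\Big)^{-1}<\infty .
\]
For $v_j=c/(j+1)$ the latter condition reads $c<1/2$. The constants are explicit, and the proof is based on a randomly shifted dyadic decomposition. The counterexamples do not rely on a phase transition. In particular, there is a binary, strongly non-null kernel with square summable variations whose unique stationary measure has no GCB.

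As applications, we obtain the speed of Markovian approximation in the $\bar d$-distance and an invariance principle beyond summable variations.
\end{abstract}

\tableofcontents

\section{Introduction}

In a stochastic chain of unbounded memory (SCUM), each symbol is drawn from a kernel $g$ that may look at the whole past. These processes are also called chains with complete connections \cite{DF} or $g$-measures \cite{Keane}. The influence of the remote past is usually measured by the variation $\Var_j(g)$, the largest effect on the next symbol of a change made more than $j$ steps back.

A Gaussian concentration bound (GCB) is the statement that McDiarmid's bounded differences inequality \cite{McD} holds for the process, up to a constant. Chazottes, Gallo and Takahashi \cite{CGT}, refining a result of Marton \cite{Marton}, proved a GCB when $\Var_0(g)<1$ and $\sum_j\Var_j(g)<\infty$. They showed that $\ell^1$ cannot be replaced by $\ell^{1+\epsilon}$ for general kernels. For kernels bounded away from zero, called strongly non-null, they left open the whole range between $\ell^1$ and the phase transitions of \cite{BHS}, which occur in $\ell^{2+\epsilon}$. Their more recent work \cite{CGT26} gives a GCB for chains that can be sampled by coupling from the past in finite expected time. For the standard algorithm of \cite{CFF}, this again requires summable variations.

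We show that summability is not the threshold in either class, and we find the threshold in both. For strongly non-null kernels it is
\[
\sum_{j\ge1}\frac{\Var_j(g)}{\sqrt j}<\infty .
\]
This allows $\Var_j(g)=j^{-1/2}(\log j)^{-1-\epsilon}$, but it is strictly stronger than the square summability condition for uniqueness of Johansson and \"Oberg \cite{JO}. For general kernels, the threshold is a finite moment of order $1/2$ for a regeneration time built from the variations, whereas summability corresponds to a finite mean. Both conditions are necessary and sufficient among bounds on the variations, with no regularity assumption on the bound besides monotonicity.

The martingale method of \cite{CGT} reveals one symbol at a time and pays for the influence of each symbol on the whole future. We instead cut an interval in two, and pay once for the influence of the left half on the right half. If the cut is placed at random, this cost is small compared with the fluctuations inside the halves. We then sum the costs over all dyadic scales.

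Section \ref{sec:def} fixes the notation. The results are stated and compared with the literature in Section \ref{sec:results}, two applications are given in Section \ref{sec:app}, and all proofs are in Section \ref{sec:proofs}.

\section{Definitions and notation}\label{sec:def}

The alphabet $A$ is countable, $\N=\{0,1,\dots\}$, and $\X^-=A^{\{\dots,-2,-1\}}$ is the set of pasts. Intervals such as $[s,t)$ are intervals of integers. We write $T$ for the shift, $S_n\phi=\sum_{t=0}^{n-1}\phi\circ T^t$, and $\V$ for the variance. We put $\sgn 0=0$ and $\|p-q\|_\TV=\frac12\sum_a|p(a)-q(a)|$.

\subsection{Kernels and SCUMs}

A \emph{kernel} is a measurable family $g(\cdot|x)$, $x\in\X^-$, of probability distributions on $A$. The chain started from the past $x$ has the law $P^x$ on $A^\N$ given by
\[
P^x([\omega_0^n])=\prod_{j=0}^ng(\omega_j|x\omega_0^{j-1}).
\]
A probability measure on $A^\Z$ is \emph{compatible} with $g$ if, at every time, the conditional law of the next symbol given the past is given by $g$. The kernel is \emph{strongly non-null} if $\inf g:=\inf_{a,x}g(a|x)>0$, which forces $A$ to be finite.

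\subsection{Regularity assumptions on kernels}

Write $x\overset{j}{=}y$ if the last $j$ symbols of $x$ and $y$ agree. For $j\ge0$, the \emph{variation} and the \emph{Hellinger variation} of order $j$ are
\[
\Var_j(g)=\sup_{x\overset{j}{=}y}\|g(\cdot|x)-g(\cdot|y)\|_\TV,\qquad
H_j(g)=\sup_{x\overset{j}{=}y}\Big(\sum_{a}\big(\sqrt{g(a|x)}-\sqrt{g(a|y)}\big)^2\Big)^{1/2}.
\]
The second quantity is the one used in \cite{JOP07}. Both are non-increasing in $j$. Since $\sum_a(p(a)-q(a))^2\le2\|p-q\|_\TV^2$, the usual comparisons of the two distances give
\begin{equation}\label{eq:HV}
\Var_j(g)\le H_j(g)\le\sqrt{2\Var_j(g)},\qquad H_j(g)\le\frac{\Var_j(g)}{\sqrt{2\inf g}}\quad\text{if }\inf g>0.
\end{equation}
For a non-increasing sequence $v=(v_j)_{j\ge0}$ in $[0,1]$, define
\begin{equation}\label{eq:Theta}
\Gamma_n(v)=\prod_{j=0}^{n-1}(1-v_j),\qquad G_n(v)=\sum_{k=0}^{n-1}\Gamma_k(v),\qquad
\Theta(v)=\sum_{n\ge1}\frac1{\sqrt n\,G_n(v)} .
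\end{equation}
The series $\Theta(v)$ increases with $v$. When $v_j=\Var_j(g)$ we write $\Theta(g)$, and $\Gamma(g)=\lim_n\Gamma_n(v)$.

\subsection{Gaussian concentration bound}

Let $f$ be a bounded function of finitely many coordinates. Let $\delta_j(f)$ be the largest change in $f$ caused by changing coordinate $j$ alone, and put $\|\del(f)\|_2^2=\sum_j\delta_j(f)^2$.

\begin{defi}
A probability measure $\mu$ satisfies a GCB with constant $C$ if, for all such $f$,
\[
\E_\mu\big[\e^{f-\E_\mu[f]}\big]\le\e^{C\|\del(f)\|_2^2}.
\]
A kernel satisfies a GCB with constant $C$ if all the measures $P^x$ and all compatible measures do.
\end{defi}

Applying the definition to multiples of $f$ gives, for $u>0$,
\begin{equation}\label{eq:tail}
\mu\big(f-\E_\mu[f]\ge u\big)\le\exp\Big(-\frac{u^2}{4C\|\del(f)\|_2^2}\Big),\qquad \V_\mu(f)\le2C\|\del(f)\|_2^2 .
\end{equation}

\section{Main results and examples}\label{sec:results}

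\subsection{GCB under a condition on the coupling error}

Our first result shows that the coupling errors need not be summable.

\begin{theo}\label{th:coupling}
Suppose that for all $x,y\in\X^-$ there is a coupling $\P^{x,y}$ of $P^x$ and $P^y$ such that $\P^{x,y}(\eta_j\ne\omega_j)\le u_j$ for all $j\ge0$, where
\[
\Lambda:=\sum_{j\ge0}\frac{u_j}{\sqrt{j+1}}<\infty .
\]
Then $g$ has at most one compatible measure and satisfies a GCB with $C=\frac18\big(1+(1+\sqrt2)\Lambda\big)^2$.
\end{theo}

For independent symbols $\Lambda=0$, and $C=1/8$ is McDiarmid's constant.

\subsection{GCB under a condition on the variation of the kernel}

\begin{theo}\label{th:var}
If $\Theta(g)<\infty$, then $g$ has exactly one compatible measure and satisfies a GCB with $C=\frac18\big(1+(1+\sqrt2)\Theta(g)\big)^2$.
\end{theo}

A unique compatible measure is of course shift-invariant. Since $G_n\ge n\Gamma(g)$, we have $\Theta(g)\le\zeta(3/2)/\Gamma(g)$. So Theorem \ref{th:var} contains the bound $C=\Gamma(g)^{-2}/8$ of \cite{CGT}, up to an absolute factor.

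\begin{ex}
Let $\Var_0(g)<1$. If $\Var_j(g)\le c/j$ for large $j$, with $c<1/2$, then $G_n$ is at least of order $n^{1-c}$ and $\Theta(g)<\infty$. It is even enough that $\Var_j(g)\le\frac1{2j}-\frac b{j\log j}$ for large $j$, with $b>1$. On the other hand, $\Theta(v)=\infty$ for $v_j=1/(2j+2)$.
\end{ex}

\subsection{GCB under a condition on the Hellinger variation of the kernel}

\begin{theo}\label{th:hell}
Suppose that $\Var_0(g)<1$ and $\sum_{j\ge1}H_j(g)/\sqrt j<\infty$. Then $\varrho:=\prod_{j\ge0}(1-H_j(g)^2/2)$ is positive, and $g$ has exactly one compatible measure and satisfies a GCB. One can take $C=169\,\ell\,\varrho^{-4}$, where $\ell\ge1$ is any integer such that
\[
\sum_{j>\ell}\frac{H_j(g)}{\sqrt j}\le\frac{\varrho^3}{40}.
\]
\end{theo}

By \eqref{eq:HV}, this has the following consequence.

\begin{coro}\label{co:nonnull}
Every strongly non-null kernel with $\sum_{j\ge1}\Var_j(g)/\sqrt j<\infty$ satisfies a GCB.
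\end{coro}

\begin{ex}[Autoregressive models]
Let $A=\{-1,+1\}$ and $g(a|x)=\psi(a\xi_0+a\sum_{j\ge1}\xi_jx_{-j})$, where $\psi:\R\to(0,1)$ is Lipschitz and $\psi(r)+\psi(-r)=1$. Then $\Var_j(g)=O(\sum_{i>j}|\xi_i|)$, so a GCB holds as soon as $\sum_j\sqrt j\,|\xi_j|<\infty$. The criteria of \cite{CGT} ask that $\sum_jj|\xi_j|$ be finite or that $\sum_j|\xi_j|$ be small.

The same condition suffices when $A=\N$ and $g(\cdot|x)$ is Poisson with mean $\exp(\sum_{j\ge1}\xi_j\min\{x_{-j},c\})$, $c>0$. Indeed $g(0|\cdot)$ is bounded below, and the Hellinger distance between Poisson laws of means $m$ and $m'$ is at most $|\sqrt m-\sqrt{m'}|$.
\end{ex}

\subsection{Optimality of the bounds}

Throughout this subsection, $1>v_0\ge v_1\ge\dots\ge0$. We begin with the converse of Theorem \ref{th:var}.

\begin{theo}\label{th:convvar}
If $\Theta(v)=\infty$, there is a kernel on a countable alphabet, with $\Var_j(g)\le v_j$ for all $j$, whose unique compatible measure $\mu$ does not satisfy a GCB. In fact $\V_\mu(S_n\phi)/n\to\infty$ for some bounded function $\phi$ of one coordinate.
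\end{theo}

For the converse of Corollary \ref{co:nonnull}, assume $v_j\to0$, put $\lambda_m=v_{m-1}-v_m$, and consider on $A=\{-1,+1\}$ the majority kernel
\begin{equation}\label{eq:BK}
g_v(a|x)=\frac12\Big(1+a\sum_{m\ge1}\lambda_m\sgn(x_{-1}+\dots+x_{-m})\Big).
\end{equation}
This family contains the model of Bramson and Kalikow \cite{BK}. We have $\inf g_v\ge(1-v_0)/2$ and $\Var_j(g_v)\le v_j$. Moreover
\begin{equation}\label{eq:abel}
\sum_{m\ge1}\lambda_m\sqrt m=\sum_{j\ge0}v_j\big(\sqrt{j+1}-\sqrt j\big),
\end{equation}
which is finite exactly when $\sum_jv_j/\sqrt j$ is.

\begin{theo}\label{th:BK}
The kernel $g_v$ satisfies a GCB if and only if $\sum_m\lambda_m\sqrt m<\infty$. If the series diverges, no shift-invariant compatible measure satisfies a GCB. If in addition there is only one such measure $\mu$, then $\V_\mu(\omega_0+\dots+\omega_{n-1})/n\to\infty$.
\end{theo}

We thus obtain the two characterizations announced in the introduction.

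\begin{coro}\label{co:iff}
\begin{enumerate}
\item[(i)] All kernels with $\Var_j(g)\le v_j$ for all $j$ satisfy a GCB if and only if $\Theta(v)<\infty$.
\item[(ii)] All strongly non-null kernels with $\Var_j(g)\le v_j$ for all $j$ satisfy a GCB if and only if $\sum_{j\ge1}v_j/\sqrt j<\infty$.
\end{enumerate}
When either condition fails, the counterexample can be chosen with a unique shift-invariant compatible measure, and this measure has no GCB. In (ii) it can also be chosen binary, with square summable variations.
\end{coro}

For instance, $v_j=1/(\sqrt{j+4}\,\log(j+4))$ in \eqref{eq:BK} gives uniqueness without a GCB. This answers the first open problem of \cite[Section 3.6]{CGT} with a continuous, strongly non-null kernel. The second problem there concerns kernels with $\Var_j(g)=O(1/j)$ whose oscillations sum to one. Corollary \ref{co:nonnull} answers it positively for strongly non-null kernels, whatever the oscillations.

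The alphabet in Theorem \ref{th:convvar} is infinite. The critical constant $1/2$ does not depend on this.

\begin{theo}\label{th:finite}
For every $c\in(1/2,1)$ there is a kernel on four letters, with $\Var_j(g)\le c/(j+1)$ for all $j\ge0$, whose unique compatible measure does not satisfy a GCB.
\end{theo}

\subsection{Comparisons with existing results}

\subsubsection{Concentration for general functions}

The bounds of \cite{Marton,Samson,CCKR,KR,CGT} go through the norm of a matrix of coupling or mixing coefficients. When the coefficients are bounded by a function of the time lag, they require that function to be summable. Theorem \ref{th:coupling} gains a factor $\sqrt j$. Its couplings compare two arbitrary pasts, and not only pasts that differ at one site. It therefore does not contain the oscillation criterion of \cite{CGT}, which remains complementary to our results.

Suppose that a coupling-from-the-past algorithm has regeneration time $L$, in the sense that the symbol at time $j$ does not depend on the past before time $0$, except on an event of probability $\P(L>j)$. Theorem \ref{th:coupling} then gives a GCB when $\E\sqrt L<\infty$, whereas \cite[Proposition 4.3]{CGT26} requires a finite mean. The first moment is shown in \cite{CGT26} to be sharp for codings of general random fields. Our improvement uses that time is one-dimensional and that the coupling is uniform over pasts.

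\subsubsection{Additive functionals, and the origin of the method}

For kernels with $\chi^2$-variations of order $j^{-1-\delta}$, Gallesco and Takahashi \cite{GT} obtained mixing rates, and deduced an invariance principle and a Hoeffding-type inequality for additive functionals. For $\delta\le1$, their block coupling has errors $O(j^{-\delta'})$ for all $\delta'<\delta$. Inserted in Theorem \ref{th:coupling}, this would give a GCB only for $\delta>1/2$, while Theorem \ref{th:hell} covers every $\delta>0$.

The weight $j^{-1/2}$ is that of the Maxwell--Woodroofe condition \cite{MW,PU}. Under a uniform version of this condition, Peligrad, Utev and Wu \cite{PUW} proved a Gaussian bound for partial sums by dyadic induction. Proposition \ref{pr:dyadic} below is a counterpart for nonlinear functions with arbitrary weights $\delta_j(f)$. Averaging over the position of a cut is a device from the study of spectral gaps \cite{Mart,BCC}. The use of Hellinger distances on growing blocks comes from \cite{JOP12}. The comparison chain and the regeneration time of Section \ref{sec:house} come from \cite{BFG,CFF}.

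\subsection{Some open problems}

\begin{itemize}
\item For kernels on finite alphabets that are not strongly non-null, Theorems \ref{th:var} and \ref{th:finite} identify the critical constant, but we do not know the exact criterion. Is there a counterexample with $\Var_j(g)\le1/(2j+2)$?
\item For strongly non-null kernels with square summable variations, how fast can the best constant for functions of $n$ consecutive symbols grow with $n$?
\end{itemize}

\section{Applications}\label{sec:app}

\subsection{The $\bar d$-distance and the speed of Markovian approximation}

For shift-invariant measures $\mu$ and $\nu$, let $\bar d(\mu,\nu)$ be the infimum of $\P(\eta_0\ne\omega_0)$ over their shift-invariant couplings.

\begin{theo}\label{th:dbar}
Let $g$ be as in Corollary \ref{co:nonnull}, with compatible measure $\mu$ and GCB constant $C$. If $\nu$ is shift-invariant and compatible with a kernel $h$ on the same alphabet, then
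\[
\bar d(\mu,\nu)\le\sqrt{8C/\inf g}\;\sup_x\|g(\cdot|x)-h(\cdot|x)\|_\TV .
\]
\end{theo}

Take for $h$ the $k$-step Markov kernel obtained by freezing the past beyond $k$ steps, and call its stationary measure $\mu^{[k]}$. Then $\bar d(\mu,\mu^{[k]})=O(\Var_k(g))$. In \cite{CGT} this rate is obtained for summable variations or small oscillations.

\subsection{Invariance principle}

\begin{theo}\label{th:wip}
Let $g$ satisfy the assumptions of Theorem \ref{th:var} or of Theorem \ref{th:hell}, and let $\mu$ be its compatible measure. If $\phi$ is a bounded function of finitely many coordinates with $\E_\mu[\phi]=0$, then $(n^{-1/2}S_{\lfloor nt\rfloor}\phi)_{0\le t\le1}$ converges in law to a constant multiple, possibly zero, of Brownian motion.
\end{theo}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Gaussian concentration bound by random bisection}\label{sec:bisect}

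For a bounded function $f$ and a probability measure $P$, let $\|f\|_P$ be the least $\sigma\ge0$ such that
\[
\E_P\big[\e^{\theta(f-\E_P[f])}\big]\le\e^{\theta^2\sigma^2/8}\quad\text{for all }\theta\in\R.
\]
This is a seminorm, by H\"older's inequality. Hoeffding's lemma gives $\|f\|_P\le\sup f-\inf f$, and expanding at $\theta=0$ gives $\V_P(f)\le\|f\|_P^2/4$.

Fix finitely supported weights $\alpha_j\ge0$, $j\in\Z$, and put $\|\alpha\|_I^2=\sum_{j\in I}\alpha_j^2$. For a finite interval $I$, let $\Lip(I)$ be the set of $f:A^I\to\R$ with $\delta_j(f)\le\alpha_j$ for all $j\in I$. Let $P^x_I$ be the law of the chain on $I$ when the past preceding $I$ is $x$. We write $Pf$ for $\E_P[f]$. Define
\[
\sigma(I)=\sup_x\sup_{f\in\Lip(I)}\|f\|_{P^x_I},\qquad
B(I)=\sup_{x,y}\sup_{f\in\Lip(I)}\big|P^x_If-P^y_If\big| ,
\]
with $\sigma(\emptyset)=B(\emptyset)=0$. Both are at most $\sum_{j\in I}\alpha_j$, and $B([s,t))$ is non-decreasing in $t$.

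\begin{lemma}\label{le:cut}
Let $I=[r,s)$, $J=[s,t)$, $f\in\Lip(I\cup J)$ and $x\in\X^-$. The function $F(\omega)=P_J^{x\omega}f(\omega,\cdot)$ on $A^I$ can be written as $F=F_1+F_2$, with $F_1\in\Lip(I)$ and $0\le F_2\le B(J)$. Moreover
\begin{equation}\label{eq:cut}
\sigma(I\cup J)^2\le\big(\sigma(I)+B(J)\big)^2+\sigma(J)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d(\omega,\omega')=\sum_{j\in I}\alpha_j\one_{\{\omega_j\ne\omega_j'\}}$. Changing first the argument of $f$ and then the past, we get
\[
|F(\omega)-F(\omega')|\le d(\omega,\omega')+B(J).
\]
Hence $F_1(\omega):=\inf_{\omega'}\{F(\omega')+d(\omega,\omega')\}$ belongs to $\Lip(I)$ and satisfies $F-B(J)\le F_1\le F$. This proves the first claim, and shows that $\|F\|_{P_I^x}\le\sigma(I)+B(J)$. Conditioning on the symbols in $I$ gives
\[
P^x_{I\cup J}\,\e^{\theta f}\le\e^{\theta^2\sigma(J)^2/8}\,P_I^x\,\e^{\theta F}.
\]
Since $P^x_IF=P^x_{I\cup J}f$, \eqref{eq:cut} follows.
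\end{proof}

Let $\kappa_N$ and $\beta_n$ be the least constants such that, for all weights $\alpha$,
\[
\sigma(I)\le\kappa_N\|\alpha\|_I\ \text{ whenever }|I|\le N,\qquad
\sum_{t\in\Z}B([t,t+n))^2\le\beta_n^2\|\alpha\|_2^2 .
\]
Both sequences are non-decreasing, with $\kappa_N\le\sqrt N$ and $\beta_n\le n$.

\begin{prop}\label{pr:dyadic}
For every kernel and every $N\ge1$,
\begin{equation}\label{eq:dyadic}
\kappa_N\le\Sigma_N:=1+\sum_{k\ge0}2^{-(k+1)/2}\beta_{2^k\wedge N}.
\end{equation}
If $\Sigma:=1+\sum_{k\ge0}2^{-(k+1)/2}\beta_{2^k}$ is finite, then $g$ satisfies a GCB with $C=\Sigma^2/8$ and has at most one compatible measure. If moreover $\Var_j(g)\to0$, it has exactly one.
\end{prop}

\begin{proof}
Let $|I|\le N$. We may assume that $\alpha$ vanishes outside $I$. Fix $M\ge1$ and choose $r$ uniformly in $[0,2^M)$. For $0\le k\le M$, let $\mathcal D_k$ be the partition of $\Z$ into the intervals $[r+i2^k,r+(i+1)2^k)$, and put
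\[
Q_k=\Big(\sum_{D\in\mathcal D_k}\sigma(D\cap I)^2\Big)^{1/2}.
\]
Then $Q_0\le\|\alpha\|_2$. Let $D\in\mathcal D_{k+1}$ have left half $D'$ and right half $D''$. Let $t_D$ be the first site of $D''$, and put $B_D=B([t_D,t_D+(2^k\wedge N)))$. We claim that
\[
\sigma(D\cap I)^2\le\big(\sigma(D'\cap I)+B_D\big)^2+\sigma(D''\cap I)^2 .
\]
This is trivial if one of the halves misses $I$. Otherwise $D''\cap I$ starts at $t_D$ and has length at most $2^k\wedge N$, and the claim follows from \eqref{eq:cut}. Minkowski's inequality now gives $Q_{k+1}\le Q_k+(\sum_DB_D^2)^{1/2}$.

For $k<M$, the points $t_D$ form a uniformly distributed residue class modulo $2^{k+1}$. Therefore
\[
\E\sum_DB_D^2\le2^{-(k+1)}\beta_{2^k\wedge N}^2\|\alpha\|_2^2 ,
\]
and Jensen's inequality yields $\E[Q_M]\le\Sigma_N\|\alpha\|_2$. With probability at least $1-N2^{-M}$, the interval $I$ lies in a single element of $\mathcal D_M$, and then $Q_M=\sigma(I)$. Letting $M\to\infty$ proves \eqref{eq:dyadic}.

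Now let $\Sigma<\infty$. The GCB for the measures $P^x$ follows from \eqref{eq:dyadic} with $\alpha=\del(f)$. Let $\alpha$ be supported in an interval $I$ of length $n$, and let $f\in\Lip(I)$. For $2^k\ge n$, there are $2^k-n+1$ intervals of length $2^k$ containing $I$. One of them, say $D_k$, satisfies
\[
B(D_k)\le\frac{\beta_{2^k}\|\alpha\|_2}{\sqrt{2^k-n+1}}\xrightarrow[k\to\infty]{}0 .
\]
The marginal on $D_k$ of a compatible measure $\mu$ is a mixture of the $P^x_{D_k}$. Conditioning on the past and using Hoeffding's lemma, we get $\|f\|_\mu^2\le\Sigma^2\|\alpha\|_2^2+B(D_k)^2$. This gives the GCB for $\mu$. The integrals of $f$ under two compatible measures differ by at most $B(D_k)$, which gives uniqueness.

Finally, take $\alpha=\one_I$. A chain started before $D_k$ also has on $D_k$ a mixture of the $P^x_{D_k}$ as its law. So the marginals on $I$ of the chain started at time $t$ are Cauchy in total variation as $t\to-\infty$. Their limits define a measure on $A^\Z$. If $\Var_j(g)\to0$, each $g(a|\cdot)$ is a uniform limit of functions of finitely many coordinates, so this measure is compatible with $g$.
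\end{proof}

We will use the elementary bounds, valid for $s\ge1$ with $c_0=1+\sqrt2$,
\begin{equation}\label{eq:geom}
\sum_{k:\,2^k\ge s}2^{-(k+1)/2}\le\frac{c_0}{\sqrt s},\qquad\sum_{k:\,2^k<s}2^{-(k+1)/2}\,2^k\le c_0\sqrt s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:coupling}]
The coupling gives $B([t,t+n))\le\sum_{j<n}u_j\alpha_{t+j}$, hence $\beta_n\le\sum_{j<n}u_j$. By \eqref{eq:geom},
\[
\Sigma\le1+\sum_{j\ge0}u_j\sum_{k:\,2^k\ge j+1}2^{-(k+1)/2}\le1+c_0\Lambda .
\]
Proposition \ref{pr:dyadic} concludes the proof.
\end{proof}

\subsection{Bounding the coupling error by variation}\label{sec:house}

Let $v_j$ decrease to $0$. Let $(K_t)_{t\in\Z}$ be i.i.d.\ with values in $\N$ and $\P(K_t>j)=v_j$. Call an interval \emph{closed} if it contains $s-K_s$ whenever it contains $s$. Define
\[
L_t=\inf\{l\ge0:[t-l,t]\text{ is closed}\},\qquad r_n=\P(L_0\ge n).
\]

\begin{lemma}\label{le:house}
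We have $r_n\le1/G_{n+1}(v)$ and
\begin{equation}\label{eq:half}
\sum_{n\ge1}\frac{r_n}{\sqrt n}\le\Theta(v)\le3+2\sum_{n\ge1}\frac{r_n}{\sqrt n}.
\end{equation}
If $\Var_j(g)\le v_j$ for all $j$, then any two measures $P^x,P^y$ have a coupling with $\P^{x,y}(\eta_j\ne\omega_j)\le r_{j+1}$ for all $j$. In particular, $g$ has at most one compatible measure if $G_n(v)\to\infty$.
\end{lemma}

\begin{proof}
Let $W_0=0$ and $W_{t+1}=(W_t+1)\one_{\{K_t\le W_t\}}$. If $W_n=k>0$, then $[n-k,n)$ is closed. Conversely, if $[m,n)$ is closed for some $0\le m<n$, then $W_t\ge t-m$ for $m\le t\le n$ by induction, so $W_n>0$. Thus $\P(W_n=0)=r_n$. It follows that $\P(W_n=k)=r_{n-k}\Gamma_k$, and so
\begin{equation}\label{eq:lastexit}
\sum_{k=0}^nr_{n-k}\Gamma_k=1\qquad(n\ge0).
\end{equation}
Since $r_n$ is non-increasing, we get $r_nG_{n+1}\le1$ and the first inequality in \eqref{eq:half}. Summing \eqref{eq:lastexit} over $n<N$ gives $N\le G_N\sum_{i<N}r_i$. Hence $\Theta(v)\le\sum_{i\ge0}r_i\sum_{N>i}N^{-3/2}$, which gives the second inequality.

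Couple the two chains maximally at each step. Let $D_t$ be the number of consecutive agreements just before time $t$, with $D_0=0$. The conditional probability $p_t$ of a disagreement at time $t$ is at most $v_{D_t}$. Realize the coupling with i.i.d.\ uniform variables $U_t$, so that a disagreement occurs when $U_t<p_t$, and put $K_t=\#\{j:U_t<v_j\}$. A disagreement at time $t$ then forces $K_t>D_t$. By induction $D_t\ge W_t$, so a disagreement at time $j$ forces $W_{j+1}=0$.

Finally, two compatible measures differ on a cylinder of length $k$ by at most $kr_n$, for every $n$. This tends to $0$ if $G_n\to\infty$.
\end{proof}

Note that \eqref{eq:half} says that $\Theta(v)<\infty$ if and only if $\E\sqrt{L_0}<\infty$.

\begin{proof}[Proof of Theorem \ref{th:var}]
If $\Theta(g)<\infty$, then $G_n\to\infty$ and hence $\Var_j(g)\to0$. By Lemma \ref{le:house}, Theorem \ref{th:coupling} applies with $u_j=r_{j+1}$ and $\Lambda\le\Theta(g)$. Existence follows from Proposition \ref{pr:dyadic}.
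\end{proof}

\subsection{Proof of Theorem \ref{th:hell}}

The following inequality is known (see for instance \cite{Nish}). We include the short proof.

\begin{lemma}\label{le:hell}
Let $p,q$ be probability distributions on a countable set, with $\rho=\sum\sqrt{pq}>0$. Then $\|p-q\|_\TV\le\sqrt{1-\rho^2}$, and for bounded $\Phi$,
\[
|p\Phi-q\Phi|\le\big(\V_p(\Phi)^{1/2}+\V_q(\Phi)^{1/2}\big)\frac{\sqrt{1-\rho^2}}\rho .
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality for $\sum|\sqrt p-\sqrt q|(\sqrt p+\sqrt q)$. For the second,
\[
\Big|\sum(\Phi-p\Phi)\sqrt{pq}\Big|=\Big|\sum(\Phi-p\Phi)\sqrt p\,(\sqrt q-\rho\sqrt p)\Big|\le\V_p(\Phi)^{1/2}\sqrt{1-\rho^2}.
\]
The same bound holds with $p$ and $q$ exchanged, and the two sums on the left differ by $\rho\,(p\Phi-q\Phi)$.
\end{proof}

Write $H_j=H_j(g)$. By monotonicity $\sqrt jH_j$ is bounded, so $\sum_jH_j^2<\infty$. Also $H_j^2\le2\Var_0(g)<2$. Hence $\varrho>0$, and $\Var_j(g)\to0$ by \eqref{eq:HV}. Put
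\[
m=2\ell,\qquad t_0=0,\qquad t_i=2^i\ell,\qquad\tau_i=\sqrt{t_i}\,H_{t_i}\quad(i\ge1).
\]
Since $\tau_i\le2\sum_{t_i/2<j\le t_i}H_j/\sqrt j$, the choice of $\ell$ gives
\begin{equation}\label{eq:tau}
\tau:=\sum_{i\ge1}\tau_i\le\varrho^3/20 .
\end{equation}
The next lemma bounds the influence of the past in terms of the concentration constant itself.

\begin{lemma}\label{le:boundary}
For all $n\ge1$,
\[
\beta_n\le4\varrho^{-2}m+4\varrho^{-3}\kappa_n\sum_{i\ge1:\,t_i<n}\tau_i\sqrt{t_i}.
\]
\end{lemma}

\begin{proof}
Write $B_n(t)=B([t,t+n))$. Fix $x,y\in\X^-$ and $f\in\Lip([0,n))$. For $0\le s\le n$ and $\omega\in A^{[0,s)}$, let $F_s(\omega)=P^{y\omega}_{[s,n)}f(\omega,\cdot)$. Thus $F_0=P^yf$ and $F_n=f$. With $s_i=t_i\wedge n$,
\begin{equation}\label{eq:hybrid}
P^xf-P^yf=\sum_{i\ge0:\,t_i<n}P^x\big(F_{s_{i+1}}-F_{s_i}\big).
\end{equation}
Fix such an $i$, let $J=[s_i,s_{i+1})$, and condition on the symbols $\omega$ in $[0,s_i)$. The conditional expectation of the $i$-th term is $p\Phi-q\Phi$, where
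\[
p=P_J^{x\omega},\qquad q=P_J^{y\omega},\qquad\Phi=F_{s_{i+1}}(\omega,\cdot).
\]
By Lemma \ref{le:cut}, $\Phi=\Phi_1+\Phi_2$ with $\Phi_1\in\Lip(J)$ and $0\le\Phi_2\le B([s_{i+1},n))\le B_n(t_{i+1})$.

At time $j\in J$, the two kernels defining $p$ and $q$ are evaluated at pasts whose last $j$ symbols agree. Summing over the symbols of $J$ from right to left, we get
\[
\rho:=\sum\sqrt{pq}\ge\prod_{j\in J}(1-H_j^2/2)\ge\varrho .
\]
For $i=0$, we have $\|p-q\|_\TV\le\sqrt{1-\varrho^2}\le1-\varrho^2/2$. Bounding $\Phi_1$ by its oscillation,
\[
|p\Phi-q\Phi|\le\sum_{0\le j<m}\alpha_j+(1-\varrho^2/2)B_n(t_1).
\]
For $i\ge1$, we have $1-\rho^2\le2(1-\rho)\le\sum_{j\in J}H_j^2\le\tau_i^2$. Under both $p$ and $q$, the standard deviation of $\Phi_1$ is at most $\kappa_n\|\alpha\|_J/2$. So Lemma \ref{le:hell} gives
\[
|p\Phi-q\Phi|\le\tau_i\big(\varrho^{-1}\kappa_n\|\alpha\|_J+B_n(t_{i+1})\big).
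\]
Insert these bounds in \eqref{eq:hybrid} and take the supremum over $x,y,f$. The same argument applies to every translate of $[0,n)$, so for all $t\in\Z$,
\begin{align*}
B_n(t)\le{}&\sum_{0\le j<m}\alpha_{t+j}+(1-\varrho^2/2)B_n(t+t_1)\\
&+\sum_{i\ge1:\,t_i<n}\tau_i\Big(\varrho^{-1}\kappa_n\|\alpha\|_{[t+t_i,\,t+t_{i+1})}+B_n(t+t_{i+1})\Big).
\end{align*}
Now take $\ell^2(\Z)$ norms in $t$. They are finite because $\alpha$ has finite support, and $t\mapsto\|\alpha\|_{[t+t_i,\,t+t_{i+1})}$ has norm $\sqrt{t_i}\,\|\alpha\|_2$. Therefore
\[
(\varrho^2/2-\tau)\|B_n\|_2\le\Big(m+\varrho^{-1}\kappa_n\sum_{i\ge1:\,t_i<n}\tau_i\sqrt{t_i}\Big)\|\alpha\|_2 .
\]
Since $\tau\le\varrho^2/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hell}]
We bound the sum $\Sigma_N$ in \eqref{eq:dyadic}, using $\beta_{2^k\wedge N}\le2^k$ when $2^k<m$ and Lemma \ref{le:boundary} otherwise. By \eqref{eq:geom} and \eqref{eq:tau}, and since $m\ge2$,
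\[
\Sigma_N\le1+c_0\sqrt m+4c_0\varrho^{-2}\sqrt m+4c_0\varrho^{-3}\tau\,\kappa_N\le13\varrho^{-2}\sqrt m+\tfrac12\kappa_N .
\]
As $\kappa_N\le\Sigma_N<\infty$, we get $\Sigma_N\le26\varrho^{-2}\sqrt m$. Letting $N\to\infty$ gives the same bound for $\Sigma$. Proposition \ref{pr:dyadic} applies, with $\Sigma^2/8\le169\,\ell\,\varrho^{-4}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:convvar}}

Here and in the next subsection we use the following form of H\"older's inequality:
\begin{equation}\label{eq:holder}
\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}.
\end{equation}

\emph{Reduction to the case $G_\infty(v):=\lim_nG_n(v)=\infty$.} Suppose that $G_\infty(v)<\infty$. Given $n$ and $\epsilon>0$, replace $v_j$ by $v_j\wedge\epsilon$ for all $j\ge n$. The new sequence is non-increasing. Its $G_\infty$ is at least $\Gamma_n(v)/\epsilon$. It is still finite, because either finitely many terms were changed or the new sequence is eventually equal to $\epsilon$. In particular the new sequence has $\Theta=\infty$.

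We repeat this operation, starting with $n_0=0$. At step $i\ge1$ we modify the terms $j\ge n_{i-1}$, with $\epsilon$ so small that $G_\infty>i$. We then choose $n_i>n_{i-1}$ so that $G_{n_i}>i$ and the first $n_i$ terms of $\Theta$ add up to more than $i$. Later steps preserve these two inequalities. The limit is a non-increasing sequence below $v$ with $G_\infty=\Theta=\infty$.

\emph{The kernel.} We now assume $G_\infty(v)=\infty$, so $v_j\to0$. Take $K_t$ and $L_t$ as in Section \ref{sec:house}. By Lemma \ref{le:house}, $L_t<\infty$ almost surely and $\E\sqrt{L_0}=\infty$. We have $L_t=0$ if $K_t=0$, and otherwise
\begin{equation}\label{eq:Lrec}
L_t=\max_{1\le i\le K_t}(i+L_{t-i}).
\end{equation}
Indeed, the union of $\{t\}$ and of the intervals $[t-i-L_{t-i},t-i]$, $1\le i\le K_t$, is a closed interval. Conversely, a closed interval ending at $t$ contains all of these, since its initial segments are closed.

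Let $(\xi_t)_{t\in\Z}$ be i.i.d.\ uniform signs, independent of $(K_t)$. Define
\[
Z_t=\sum_{i=1}^{L_t}\xi_{t-i},\qquad X_t=(\xi_t,L_t,Z_t)\in A:=\{-1,+1\}\times\N\times\Z .
\]
If $K_t=0$, then $X_t=(\xi_t,0,0)$. Otherwise, with $i$ the smallest maximizer in \eqref{eq:Lrec},
\[
X_t=\big(\xi_t,\ i+L_{t-i},\ \xi_{t-1}+\dots+\xi_{t-i}+Z_{t-i}\big).
\]
This rule makes sense for an arbitrary past in $\X^-$. It uses only the pair $(\xi_t,K_t)$, which is independent of $(X_s)_{s<t}$, and the last $K_t$ symbols. It therefore defines a kernel with $\Var_j(g)\le\P(K_t>j)=v_j$. The law $\mu$ of $(X_t)$ is compatible with $g$, and is the only compatible measure by Lemma \ref{le:house}.

\emph{The variance.} Let $f_n=\sum_{0\le t<n}\sgn Z_t$ and $\Xi_n=\sum_{0\le t<n}\xi_t$. Given $(K_t)$, the expectation of $\xi_s\sgn Z_t$ is non-negative, and it vanishes unless $t-L_t\le s<t$. Its sum over that interval is the conditional expectation of $|Z_t|$, which is at least $\sqrt{L_t/3}$ by \eqref{eq:holder}. Hence
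\[
\frac1n\E[f_n\Xi_n]\ge\frac1n\sum_{0\le t<n}\E\big[\sqrt{L_0/3}\;\one_{\{L_0\le t\}}\big]\xrightarrow[n\to\infty]{}\infty .
\]
Since $\Xi_n$ is centered with variance $n$, the Cauchy--Schwarz inequality gives $\V(f_n)/n\to\infty$. As $\|\del(f_n)\|_2^2\le4n$, \eqref{eq:tail} rules out a GCB. \qed

\subsection{Proofs of Theorem \ref{th:BK} and Corollary \ref{co:iff}}

\begin{proof}[Proof of Theorem \ref{th:BK}]
If the series converges, apply Corollary \ref{co:nonnull} and \eqref{eq:abel}. Assume from now on that it diverges, and put $\varepsilon=(1-v_0)/2$.

\emph{A GCB forces uniqueness.} This observation is from \cite{CGT}; here is a direct argument. Let $\mu,\nu$ be shift-invariant compatible measures, and suppose that $\mu$ satisfies a GCB. On cylinders of length $n$,
\[
\nu\le\prod_{j<n}(1+v_j/\varepsilon)\,\mu=\e^{o(n)}\mu .
\]
Let $\phi$ be the indicator of a cylinder based on $[0,k)$, and let $f=S_{n-k+1}\phi$. For $\theta\in\R$, Jensen's inequality gives
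\[
\theta(n-k+1)(\nu\phi-\mu\phi)\le\log\E_\nu\big[\e^{\theta(f-\mu f)}\big]\le o(n)+C\theta^2nk^2 .
\]
Divide by $n$, let $n\to\infty$, and then let $\theta\to0$ from both sides. We get $\nu=\mu$. By \eqref{eq:tail}, it remains only to prove the statement on the variance when $\mu$ is unique.

\emph{A monotone construction.} We use the standard construction for attractive kernels \cite{Hulse}. Let $(U_t)_{t\in\Z}$ be i.i.d.\ uniform on $[0,1]$. Start at time $-N$ from the past $\cdots{+}{+}$, and set $X_t=+1$ if and only if $U_t\ge g_v(-1|X_{-\infty}^{t-1})$. The resulting sequences decrease with $N$. By continuity of $g_v$, their limit $(X_t)$ satisfies the same recursion. It is stationary, so it has law $\mu$, and each $X_t$ is a non-decreasing function of the $U_s$, $s\le t$. By uniqueness, $\mu$ is invariant under the global change of sign.

Let $M_m=X_{-1}+\dots+X_{-m}$. Harris' inequality states that bounded non-decreasing functions of independent variables are non-negatively correlated. It gives $\E[X_{-j}\sgn M_m]\ge0$ for all $j,m\ge1$. By \eqref{eq:BK}, the covariances $\E[X_0X_{-j}]$ are therefore non-negative, and
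\begin{equation}\label{eq:chi}
\sum_{j\ge1}\E[X_0X_{-j}]=\sum_{m\ge1}\lambda_m\sum_{j\ge1}\E[X_{-j}\sgn M_m]\ge\sum_{m\ge1}\lambda_m\E|M_m| .
\end{equation}

\emph{A lower bound on $\E|M_m|$.} Let $\zeta_t=\one_{\{U_t\ge1-\varepsilon\}}-\one_{\{U_t<\varepsilon\}}$ and $\Xi=\zeta_{-1}+\dots+\zeta_{-m}$. If $\zeta_t\ne0$, then $X_t=\zeta_t$. Given $\zeta_t=0$, the $U_s$ are still independent and $\sgn\Xi$ is centered, so $\E[X_t\sgn\Xi\,|\,\zeta_t=0]\ge0$ by Harris' inequality. Thus $\E[X_t\sgn\Xi]\ge\E[\zeta_t\sgn\Xi]$. Summing over $-m\le t<0$,
\[
\E|M_m|\ge\E[M_m\sgn\Xi]\ge\E|\Xi|\ge\varepsilon\sqrt m .
\]
The last step uses \eqref{eq:holder}, with $\E\Xi^2=2\varepsilon m$ and $\E\Xi^4\le8\varepsilon m^2$. So the series \eqref{eq:chi} diverges, and
\[
\frac1n\V(X_0+\dots+X_{n-1})=1+2\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)\E[X_0X_{-j}]\xrightarrow[n\to\infty]{}\infty.\qedhere
\]
\end{proof}

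\begin{proof}[Proof of Corollary \ref{co:iff}]
Part (i) follows from Theorems \ref{th:var} and \ref{th:convvar}, and sufficiency in (ii) is Corollary \ref{co:nonnull}. Suppose that $\sum_jv_j/\sqrt j=\infty$, and let $\tilde v_j=v_j\wedge(j+1)^{-1/2}$. Then $\sum_j\tilde v_j/\sqrt{j+1}=\infty$ as well. Otherwise monotonicity would give $\sqrt j\,\tilde v_j\to0$, hence $\tilde v_j=v_j$ for large $j$. Put
\[
E_j=1+\sum_{i\le j}\frac{\tilde v_i}{\sqrt{i+1}},\qquad w_j=\frac{\tilde v_j}{E_j}.
\]
The sequence $w$ is non-increasing and $w\le v$. We have $w_j/\sqrt{j+1}=(E_j-E_{j-1})/E_j$ and $w_j^2\le(E_j-E_{j-1})/E_j^2$. By the Abel--Dini theorem, $\sum_jw_j/\sqrt j=\infty$ and $\sum_jw_j^2<\infty$.

By \cite{JO}, a strongly non-null kernel with square summable variations has a unique shift-invariant compatible measure. Theorem \ref{th:BK} applied to $g_w$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}

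A symbol is a pair $(\xi_t,Y_t)\in\{0,1\}^2$, where the $\xi_t$ are i.i.d.\ fair bits. Rare patterns of $\xi$ start cascades of ones in $Y$, and other patterns stop them. Let $(K_t)$ be i.i.d.\ in $\N$, independent of $\xi$, with $\P(K_t\ge j)=c/j$ for $j\ge1$.

\emph{Walls and sources.} Choose even integers $2\le b_1<b_2<\cdots$, and put $M_k=b_k4^{b_k}$, $R_1=0$ and $R_{k+1}=M_k+4b_k$. We require that $b_k\ge R_k$ for all $k$, and that $\epsilon:=\sum_k2^{-b_k}$ be so small that $\gamma:=c(1-2\epsilon)>1/2$. We say that a site $t$ is
\begin{itemize}
\item a \emph{$k$-wall} if the run of ones of $\xi$ ending at $t$ has length at least $b_k$, and a \emph{$k$-source} if this run has length exactly $4b_k$;
\item \emph{$k$-clear} if $(t-M_k,t]$ contains a $k$-wall and no $k$-source;
\item \emph{$k$-good} if it is $j$-clear for all $j<k$.
\end{itemize}
Splitting $(t-M_k,t]$ into blocks of length $b_k$, we get
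\[
\P(t\text{ is not $k$-clear})\le M_k2^{-4b_k}+(1-2^{-b_k})^{4^{b_k}}\le2^{-b_k}.
\]
So $t$ is $k$-good with probability at least $1-\epsilon$. This event depends only on the bits in $[t-b_k,t]$, because $R_k\le b_k$. Let $\mathcal Z_k$ be the set of sites $t$ such that the last $k$-wall in $(-\infty,t]$ is a $k$-source. No site of $\mathcal Z_k$ is $k$-clear, so $\P(t\in\mathcal Z_k)\le2^{-b_k}$.

\emph{The kernel.} We set $Y_t=1$ if and only if there are $k\ge1$ and $s<t$ such that
\begin{enumerate}
\item[(a)] $K_t\ge t-s+5b_k$ and $(s,t]$ contains no $k$-wall;
\item[(b)] $s$ is a $k$-source, or $s$ is $k$-good and $Y_s=1$.
\end{enumerate}
This rule reads only $\xi_t$ and the last $K_t$ symbols. It defines a kernel with $\Var_j(g)\le c/(j+1)$. Since $c<1$, we have $G_n\to\infty$, so there is at most one compatible measure by Lemma \ref{le:house}.

Run the rule from time $-N$, with $Y_t=0$ for $t<-N$. The result increases with $N$. Its limit obeys the rule, since each step reads finitely many symbols. The law $\mu$ of the limit is therefore stationary and compatible with $g$. We claim that
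\begin{equation}\label{eq:confined}
Y_t=1\ \Longrightarrow\ t\in\bigcup_{j\ge1}\mathcal Z_j .
\end{equation}
It suffices to prove this for fixed $N$, by induction on $t$. Let $k$ and $s$ be as in (a) and (b). If $s$ is a $k$-source, then $t\in\mathcal Z_k$. Otherwise $s\in\mathcal Z_j$ for some $j$, and $j\ge k$ because $s$ is $k$-good. Every $j$-wall is a $k$-wall, so $(s,t]$ contains no $j$-wall and $t\in\mathcal Z_j$.

\emph{A function with small mean.} Take $k$ large, write $b=b_k$, $n=2^{b/2}$ and $l=b^4$, and let
\[
f=\sum_{t=1}^nY_t\one_{\{t\text{ is $k$-good}\}} .
\]
By \eqref{eq:confined}, $\E_\mu[f]\le n\sum_{j\ge k}2^{-b_j}\le1$. Also $\|\del(f)\|_2^2\le(n+b)(b+1)^2\le8nb^2$.

\emph{A large deviation.} Let $\mathcal E$ be the event, depending only on $\xi$, that
\begin{enumerate}
\item[(1)] $0$ is a $k$-source and $\xi_1=0$;
\item[(2)] $[1,n]$ contains no $k$-wall;
\item[(3)] every interval of length $l$ in $(l,n]$ contains at least $(1-2\epsilon)l$ sites that are $k$-good.
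\end{enumerate}
Condition (1) has probability $n^{-8}/4$. Given (1), condition (2) fails with probability at most $n2^{-b}$. Condition (3) is independent of (1). The number of $k$-good sites in an interval of length $l$ depends on $l+b$ bits, and each bit changes it by at most $b+1$. By McDiarmid's inequality, (3) fails with probability at most $n\exp(-\epsilon^2b^2/4)$. Hence $\P(\mathcal E)\ge n^{-8}/8$ for large $k$.

Fix $\xi\in\mathcal E$ and put $t_0=0$. Let $t_{i+1}$ be the first $k$-good site $t\in(t_i,n]$ with $K_t\ge t-t_i+5b$, or $n+1$ if there is none. By the rule, $Y_{t_i}=1$ whenever $i\ge1$ and $t_i\le n$. Let $d\ge1$ satisfy $t_i+d\le n$. Apply (3) to the intervals $(t_i+ql,t_i+(q+1)l]$ for $1\le q<\lfloor d/l\rfloor$. On such an interval $t-t_i+5b\le(q+2)l$, so
\[
\P(t_{i+1}-t_i>d\,|\,\xi,t_0,\dots,t_i)\le\exp\Big(-\gamma\sum_{1\le q<\lfloor d/l\rfloor}\frac1{q+2}\Big)\le\Big(\frac{3l}d\Big)^\gamma .
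\]
If $t_i+d>n$, this probability is zero. Summing over $d$, each increment has conditional mean at most $4l\,n^{1-\gamma}/(1-\gamma)$. Let $u=\lfloor(1-\gamma)n^\gamma/(8l)\rfloor$. By Markov's inequality, $t_u\le n$ with conditional probability at least $1/2$, and then $f\ge u$. Therefore $\mu(f\ge u)\ge n^{-8}/16$.

If $\mu$ satisfied a GCB, \eqref{eq:tail} would give
\[
n^{-8}/16\le\exp\Big(-\frac{(u-1)^2}{32Cnb^2}\Big).
\]
The exponent is of order $n^{2\gamma-1}/(\log n)^{10}$ and $\gamma>1/2$, so this is false for large $k$. \qed

\subsection{Proofs of Theorems \ref{th:dbar} and \ref{th:wip}}

\begin{proof}[Proof of Theorem \ref{th:dbar}]
We follow the transportation argument of \cite{BG,CGT}. Let $\Delta=\sup_x\|g(\cdot|x)-h(\cdot|x)\|_\TV$, and let $D_n$ be the relative entropy of $\nu$ with respect to $\mu$ on $[0,n)$. By convexity, the chain rule, and the bound of relative entropy by the $\chi^2$-divergence,
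\[
D_n\le\frac2{\inf g}\sum_{j<n}\big(\Delta+\Var_j(g)\big)^2 .
\]
If $f:A^n\to\R$ is $1$-Lipschitz for the Hamming distance, the entropy inequality and the GCB give
\[
\nu f-\mu f\le\inf_{\theta>0}\big(D_n/\theta+Cn\theta\big)=2\sqrt{CnD_n}.
\]
By Kantorovich duality, the Hamming transportation distance between the two marginals obeys the same bound. Divided by $n$, this distance converges to $\bar d(\mu,\nu)$ \cite[Section I.9]{Shields}. Since $\Var_j(g)\to0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wip}]
We use the following result of Peligrad and Utev \cite{PU}. Let $(Y_t)$ be a stationary, ergodic, centered, square integrable sequence, adapted to a stationary filtration $(\mathcal G_t)$. If
\[
\sum_{n\ge1}n^{-3/2}\big\|\E[Y_1+\dots+Y_n\,|\,\mathcal G_0]\big\|_2<\infty,
\]
then the invariance principle holds, with a possibly zero variance.

The measure $\mu$ is ergodic, by the variance bound in \eqref{eq:tail} applied to Birkhoff sums. We may assume that $\phi$ depends on the coordinates in $[-k,0]$. Take $Y_t=\phi\circ T^t$ and the natural filtration of the chain. The sum $Y_{k+1}+\dots+Y_n$ depends on the coordinates in $[1,n]$, and each of them changes it by at most $\sum_j\delta_j(\phi)$.

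For unit weights we have $B([1,n])\le\beta_n$, as one sees by taking $\alpha=\one_{[0,M)}$ in the definition of $\beta_n$ and letting $M\to\infty$. So the conditional expectation above is $O(1+\beta_n)$, uniformly. Under either assumption we have shown that $\Sigma<\infty$. Since $\beta_n$ is non-decreasing, this gives $\sum_nn^{-3/2}\beta_n<\infty$.
\end{proof}

\end{document}
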